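\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bC}{{\bf C}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bi}{{\bf i}}
\newcommand{\bV}{{\bf V}}
\def\ci{\mbox{\ensuremath{\perp\!\!\!\perp}}}
\allowdisplaybreaks[1]

\title{Causal Inference without External Data\\ When Every Confounder Is Measured with Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Adjusting for error-prone confounders leaves residual confounding, and removing it usually takes validation data, replicates or instruments. Constructed instrumental variables avoid these, but have required an outcome mean that is linear in the error-prone variables and a linear model for the error. We show that additivity can take the place of both. Suppose that several confounders are each measured once, with mutually independent, nondifferential errors of unknown and possibly nonclassical form, and that the outcome follows a generalized additive model with identity, log or logit link. With three or more continuous confounders, under smoothness and invertibility conditions, the treatment effect is identified for almost every confounder distribution, in the sense of prevalence. If the errors are mildly ill-posed, it can be estimated at rate $n^{-1/2+\epsilon}$ for any $\epsilon>0$. With mildly ill-posed errors, four or more variables and the identity link, the effect may be heterogeneous, and the joint distribution of the latent additive components is also identified. Under monotonicity this yields natural direct and indirect effects of an error-prone exposure. For misclassified confounders with $k_1,\ldots,k_d$ levels, we give a necessary and sufficient rank condition, prove that it holds generically if and only if $2\prod_jk_j\geq 2+\sum_j(k_j^2-1)$, and obtain root-$n$ estimators. For two confounders, the corrected odds ratio is a root of a cross-ratio of four determinants.
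\end{abstract}

\section{Introduction}
\label{sec:intro}

In most observational studies, several confounders are measured with error and little is known about any of the errors. An association that survives adjustment may then be a causal effect or may be residual confounding. We ask when the main study alone can tell the two apart. We allow every confounder to be error-prone, and we give no parametric form to the errors or to the effects of the confounders.

As a running example, consider a birth cohort in which the treatment is high prenatal lead exposure and the outcome is birth length or an indicator of stunting. The confounders are the mother's protein intake, tobacco exposure, income and age. Age is known accurately. The other three are self-reported, with errors whose mean and spread may vary with the true value. Each variable may affect both the treatment and the outcome, so none is an instrument for another.

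For a study of this kind, \citet{miles2024} showed that nonlinear functions of the error-free variables can serve as constructed instrumental variables (IVs), building on \citet{lewbel1997} and \citet{miles2018}. They require the outcome mean to be linear in the error-prone variables, and the measurements to be unbiased or linearly biased. They leave nonlinear link functions as an open direction.

Other results that use no external data fall into two groups. The first assumes classical error. It includes the linear theory of \citet{reiersol1950} and \citet{benmoshe2021}, and the nonparametric results of \citet{schennach2013} and \citet{gassiat2022}. It also includes \citet{benmoshe2017}, who are closest to us in spirit, since they replace an exclusion restriction by additivity in error-free covariates. The second group \citep{chen2009,hu2022} allows nonclassical error in one regressor. It needs a monotone regression and a regression error that is independent of the true regressor, which excludes logistic models. For general errors and outcomes, identification has relied on an instrument or a second proxy \citep{hu2008,kuroki2014,miao2018}, or on a known error mechanism \citep{vollmer2026}. To our knowledge, no earlier result identifies a treatment effect from a model for the outcome mean alone when each confounder has a single measurement with an unknown nonparametric error mechanism.

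Our starting point is a count of variables. The additive component and the error mechanism of one confounder are summarized by one operator, which is in effect a function of two variables. The observed regression on $d$ measurements is a function of $d$ variables. For $d\geq3$ there should be information left over for the treatment effect. We prove that there is, and that it gives global identification.

We make four contributions. First, with $d\geq3$ continuous confounders, we identify the treatment effect in a generalized additive model for almost every confounder distribution, and we estimate it at a nearly parametric rate (Theorem~\ref{thm:main}). Second, for categorical confounders, we determine when the effect is identified and construct consistent and asymptotically normal (CAN) estimators (Theorems~\ref{thm:rank}--\ref{thm:order}). Third, with $d\geq4$, we identify the average treatment effect (ATE) under effect heterogeneity, together with the distribution of the latent additive components (Theorem~\ref{thm:latent}). Finally, we identify mediated effects of an error-prone exposure (Corollary~\ref{cor:mediation}).

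Several tools are borrowed. Encoding a latent regression as an operator conjugated by the error mechanism is the device of \citet{hu2008} and \citet{kuroki2014}, and our bridge equations resemble those of \citet{miao2018}. Determinants and other relative invariants are used to cancel unknown Markov matrices in phylogenetics \citep{steel1994,sumner2008}. Counting sign patterns to obtain lower bounds on approximation error is due to \citet{warren1968}. The reduction used for Theorem~\ref{thm:order} is the castling transform of \citet{sato1977}, and the same numerical threshold appears in the dimension formula of \citet{bryan2018} for quotients of tensor spaces.

Section~\ref{sec:ate} treats a constant treatment effect. Section~\ref{sec:latent} treats heterogeneous effects and the latent distribution, and Section~\ref{sec:mediation} applies this to mediation. Section~\ref{sec:example} gives a numerical example, and Section~\ref{sec:discussion} discusses limitations.

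\section{Treatment effect estimation with several error-prone confounders}
\label{sec:ate}

Let $Z$ be a binary treatment, $Y$ an outcome with finite variance, and $\bC=(C_1,\ldots,C_d)$ the true confounders. We observe $n$ independent copies of $(\bC^*,Z,Y)$, where $C_j^*$ is a measurement of $C_j$. A dagger marks the true value of a parameter. The standard causal assumptions in Section~\ref{sec:causal} are taken to hold given $\bC$, so that the potential outcomes satisfy $E\{Y(z)\mid\bC\}=E(Y\mid\bC,Z=z)$.

\begin{assumption}
\label{assn:error}
Given $(\bC,Z,Y)$, the measurements $C_1^*,\ldots,C_d^*$ are independent, and the distribution of $C_j^*$ depends only on $C_j$.
\end{assumption}

In the cohort example, a mother's misreporting of protein may depend in any way on her true intake, but given that intake it is unrelated to her misreporting of tobacco. Exact measurement is a special case. Hence maternal age counts toward $d$, and the analyst need not know which variables are error-prone. We describe the $j$th error mechanism by the operator
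\[
K_jb(c)\equiv E\{b(C_j^*)\mid C_j=c\}.
\]

\begin{assumption}
\label{assn:outcome}
$h\{E(Y\mid\bC,Z)\}=\theta^{\dag}Z+\sum_{j=1}^dg_j(C_j)$ for unknown bounded functions $g_j$. The known link $h$ is the identity, the log, or (for $Y\in[0,1]$) the logit.
\end{assumption}

Depending on the link, $\theta^{\dag}$ is the ATE, the log causal mean ratio, or the log conditional causal odds ratio. We call a distribution of $(\bC,\bC^*,Z,Y)$ a \emph{model}. Two models are \emph{equivalent} if they give the same distribution to $(\bC^*,Z,Y)$.

\subsection{Constructed IVs from the error-prone variables}

Let $Y^{\circ}\equiv1-Y$ for the logit link and $Y^{\circ}\equiv1$ otherwise, and define the measures
\[
F_z(d\bc)\equiv E\{Y^{\circ}I(Z=z,\bC\in d\bc)\},\qquad z=0,1.
\]
Given $\theta^{\dag}$ and the $g_j$, the pair $(F_0,F_1)$ determines the distribution of $(\bC,Z)$, and it is unrestricted apart from nonnegativity and normalization. Put $\gamma_j\equiv g_j$ for the identity link and $\gamma_j\equiv\exp(g_j)$ otherwise.

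Choose functions $\phi_1,\phi_2,\ldots$ of a single measurement. Our constructed IVs are the products $I(Z=z)\phi_{\bi}(\bC^*)$, where $\phi_{\bi}(\bC^*)\equiv\prod_j\phi_{i_j}(C_j^*)$. Write $e_{j,a}\equiv K_j\phi_a$ and $e_{\bi}(\bc)\equiv\prod_je_{j,i_j}(c_j)$. The arrays
\[
P_z(\bi)\equiv E\{Y^{\circ}I(Z=z)\phi_{\bi}(\bC^*)\},\qquad
Q_z(\bi)\equiv E\{YI(Z=z)\phi_{\bi}(\bC^*)\}
\]
are observable. By Assumptions~\ref{assn:error} and~\ref{assn:outcome},
\begin{equation}
\label{eqn:moments}
P_z(\bi)=\int e_{\bi}\,dF_z,\qquad
Q_z(\bi)=\begin{cases}
\int e_{\bi}\,(\theta^{\dag}z+\sum_j\gamma_j)\,dF_z&\text{(identity)},\\[2pt]
\exp(\theta^{\dag}z)\int e_{\bi}\prod_j\gamma_j\,dF_z&\text{(log, logit)}.
\end{cases}
\end{equation}
Let $[N]\equiv\{1,\ldots,N\}$ and $M\geq N$. For $N\times M$ matrices $A=(A_1,\ldots,A_d)$ and $\bi\in[N]^d$, define
\begin{align*}
(A^{\oplus}P)(\bi)&\equiv\sum_{j=1}^d\sum_{m=1}^MA_j(i_j,m)P(i_1,\ldots,i_{j-1},m,i_{j+1},\ldots,i_d),\\
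(A^{\otimes}P)(\bi)&\equiv\sum_{{\bf m}\in[M]^d}\Big\{\prod_{j=1}^dA_j(i_j,m_j)\Big\}P({\bf m}).
\end{align*}
The residual arrays, indexed by $[N]^d$, are
\begin{equation}
\label{eqn:residual}
\rho_z(\theta,A)\equiv\begin{cases}
Q_z-\theta zP_z-A^{\oplus}P_z&\text{(identity)},\\
\exp(-\theta z)Q_z-A^{\otimes}P_z&\text{(log, logit)}.
\end{cases}
\end{equation}
By (\ref{eqn:moments}), $\rho_0(\theta^{\dag},A)=\rho_1(\theta^{\dag},A)=0$ whenever $A$ solves the bridge equations
\begin{equation}
\label{eqn:bridge}
\sum_{m=1}^MA_j(a,m)e_{j,m}=\gamma_je_{j,a},\qquad a\leq N,\ j\leq d.
\end{equation}

The IVs share errors with the regressors, so they are not valid in the usual sense. The matrices $A_j$ absorb the resulting bias. We obtain $2N^d$ equations at the cost of $dNM$ nuisance parameters. For $d\geq3$ we can therefore take $M$ much larger than $N$, so that (\ref{eqn:bridge}) holds very accurately, and still have far more equations than parameters.

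\subsection{Continuous confounder setting}

Suppose that $C_j\in[0,1]$ and that $C_j^*$ is real-valued. For an integer $r\geq0$, let $\|f\|_r$ be the largest supremum norm of the derivatives of $f$ of order at most $r$. ``Smooth'' means infinitely differentiable, and ``periodic'' means $2\pi$-periodic. The measurements must carry information about the confounders, and we consider two conditions of this type.

\begin{assumption}[Mildly ill-posed errors]
\label{assn:mild}
Each $g_j$ is smooth. There are an integer $\beta\geq0$ and constants $c_r$ such that, for each $j$: (a) $\|K_jb\|_r\leq c_r\|b\|_{r+\beta}$ for all $r$ and all smooth periodic $b$; and (b) every smooth $f$ on $[0,1]$ equals $K_jb$ for some smooth periodic $b$ with $\|b\|_r\leq c_r\|f\|_{r+\beta}$ for all $r$.
\end{assumption}

In the cohort example, (b) says that every smooth function of true protein intake has an unbiased estimator based on reported intake, at the cost of $\beta$ derivatives. The estimator need not be known. The assumption covers exact measurement and $C_j^*=m(C_j)+\varepsilon$, with an unknown increasing $m$ and, for instance, Laplace or gamma noise. It also covers contamination by an arbitrary smooth conditional density, so the error mechanism can involve an unknown function of two variables.

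\begin{assumption}[Errors with polynomial moments]
\label{assn:poly}
Each $g_j$ is analytic on a neighborhood of $[0,1]$. For every $N\geq2$, each $K_j$ maps the polynomials of degree less than $N$ onto themselves. In the monomial basis, this map and its inverse have entries bounded by $N^{\beta N}$ for a constant $\beta$.
\end{assumption}

This covers normal errors, multiplicative errors and Poisson counts. The examples for both assumptions are verified in Section~\ref{sec:examples}.

We use prevalence \citep{hunt1992} as the meaning of ``almost every'' in a function space; \citet{andrews2017} used it in the same way for completeness conditions. A Borel subset $\mathcal G$ of a Banach space is \emph{prevalent} if there is a compactly supported random element $U$ such that $\Pr(x+U\in\mathcal G)=1$ for every $x$. Prevalent sets are dense and are closed under countable intersection. In finite dimensions they are the sets of full Lebesgue measure.

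Fix an integer $s\geq0$, let $\mathcal C^s$ be the space of $s$ times continuously differentiable functions on $[0,1]^d$, and identify $F_z$ with its density. Our prevalent sets are invariant under positive scaling, so the normalization of $(F_0,F_1)$ plays no role.

For estimation, take $\phi_1,\phi_2,\ldots$ to be $1,\cos x,\sin x,\cos2x,\ldots$. Fix $\eta>0$, and let $N=\lceil n^{\eta}\rceil$ and $M=\lceil N^{3/2}\rceil$. Let $\hat\rho_z$ be (\ref{eqn:residual}) with sample means in place of $P_z$ and $Q_z$. Write $|\cdot|$ for the largest absolute entry of an array, and $\|A\|$ for the largest absolute row sum of the $A_j$. For a compact interval $\Theta$ containing $\theta^{\dag}$, let $(\hat\theta,\hat A)$ minimize
\begin{equation}
\label{eqn:estimator}
\max_z|\hat\rho_z(\theta,A)|+n^{-1/2}M^d(1+\|A\|)^d
\end{equation}
over $\theta\in\Theta$ and all $A$. For the identity link this is a convex program. The following is our main result.

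\begin{theorem}
\label{thm:main}
Let $d\geq3$, and suppose Assumptions~\ref{assn:error} and~\ref{assn:outcome} hold. Fix $\theta^{\dag}$ and any $K_j$ and $g_j$ satisfying Assumption~\ref{assn:mild} (respectively, Assumption~\ref{assn:poly}). Then the following hold whenever $(F_0,F_1)$ lies in a certain prevalent subset of $\mathcal C^s\times\mathcal C^s$.
\begin{enumerate}
\item[(a)] Every equivalent model that satisfies Assumptions~\ref{assn:error} and~\ref{assn:outcome} and Assumption~\ref{assn:mild} (respectively, Assumption~\ref{assn:poly}) has treatment effect $\theta^{\dag}$.
\item[(b)] Under Assumption~\ref{assn:mild}, for every $\eta>0$,
\[
\hat\theta-\theta^{\dag}=O_p\big\{n^{-1/2+d(2s+3\beta+9)\eta}\big\}.
\]
\end{enumerate}
\end{theorem}

Only the true $(F_0,F_1)$ is required to be generic. The competing model in (a) may have any confounder distribution on $[0,1]^d$, and other error mechanisms, components and constants. The proof also makes prevalence concrete. Under Assumption~\ref{assn:mild} with the identity link, start from any pair of positive densities in $\mathcal C^s$ and add to both an arbitrarily small multiple of one explicit random cosine series. After normalization, the conclusions hold with probability one.

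\subsection{Categorical confounder setting}

For categorical confounders the exceptional distributions can be described exactly.

\begin{assumption}
\label{assn:cat}
$C_j$ and $C_j^*$ take values in $[k_j]$, and the unknown misclassification matrix $\Gamma_j(a,c)\equiv\Pr(C_j^*=a\mid C_j=c)$ is nonsingular.
\end{assumption}

Take $\phi_a$ to be the indicator of level $a$, and take $A_j$ to be $k_j\times k_j$. Then $P_z=\Gamma^{\otimes}F_z$, and (\ref{eqn:bridge}) is solved exactly by $A_j^{\dag}=\Gamma_j\,\mathrm{diag}(\gamma_j)\Gamma_j^{-1}$. For a binary outcome and the logit link, $Q_z$ and $P_z$ are the tables of the measured confounders among cases and noncases in arm $z$.

\begin{assumption}[Rank condition]
\label{assn:rank}
There are no matrices $S=(S_1,\ldots,S_d)$ with $S^{\oplus}P_0=0$ and $S^{\oplus}P_1=P_1$.
\end{assumption}

This concerns a linear system in the observed tables. For diagonal $S_j$, the system says that $Z$ is an additive function of the measured confounders, which is ordinary collinearity. The rank condition also excludes collinearity after any change of basis in each confounder.

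\begin{theorem}
\label{thm:rank}
Consider the models satisfying Assumptions~\ref{assn:error}, \ref{assn:outcome} and~\ref{assn:cat}.
\begin{enumerate}
\item[(a)] Under Assumption~\ref{assn:rank}, every equivalent model has treatment effect $\theta^{\dag}$.
\item[(b)] Suppose that all entries of the $\Gamma_j$ and $F_z$ are positive, that each $g_j$ is injective, and that the distributions of $Y$ given $(\bC,Z)$ have mutually bounded density ratios. If Assumption~\ref{assn:rank} fails, then every $\theta$ near $\theta^{\dag}$ is the treatment effect of an equivalent model.
\end{enumerate}
\end{theorem}

For binary $Y$, the density ratio condition says that all risks lie in $(0,1)$.

The nuisance matrices can be eliminated altogether. Call a nonzero real rational function $\Psi(P_0,P_1)$ a \emph{balancing invariant} of degree $m\neq0$ if
\begin{equation}
\label{eqn:invariant}
\Psi(A^{\otimes}P_0,\,tA^{\otimes}P_1)=t^m\Psi(P_0,P_1)
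\end{equation}
for all nonsingular $A_j$ and all $t\neq0$. If $d=2$ and $k_1=k_2=k$, then $\det P_1/\det P_0$ is one, with $m=k$. More generally, one may use a ratio of hyperdeterminants, which exist when $k_j-1\leq\sum_{l\neq j}(k_l-1)$ for all $j$ \citep[Chapter 14]{gelfand1994}. Write $P=(P_0,P_1)$ and $Q=(Q_0,Q_1)$.

\begin{theorem}
\label{thm:can}
Suppose Assumptions~\ref{assn:error}, \ref{assn:outcome} and~\ref{assn:cat} hold, and let $\Psi$ be a balancing invariant of degree $m$ that is defined and nonzero at $P$. Then
\begin{equation}
\label{eqn:formula}
\theta^{\dag}=\frac{\langle\nabla\Psi(P),Q\rangle}{m\Psi(P)}\quad\text{(identity)},\qquad
\theta^{\dag}=\frac1m\log\frac{\Psi(Q)}{\Psi(P)}\quad\text{(log, logit)}.
\end{equation}
Substituting sample means for $(P,Q)$ gives an estimator with $\sqrt n(\hat\theta-\theta^{\dag})\rightsquigarrow\mathcal N(0,G^T\Omega G)$. Here $G$ is the gradient of the right side of (\ref{eqn:formula}) in $(P,Q)$, and $\Omega$ is the covariance matrix of the variables whose means form $(P,Q)$.
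\end{theorem}

For two confounders with $k$ levels and a binary outcome, the odds ratio adjusted for the \emph{true} confounders is therefore
\begin{equation}
\label{eqn:det}
\exp(\theta^{\dag})=\left(\frac{\det Q_1\,\det P_0}{\det Q_0\,\det P_1}\right)^{1/k}.
\end{equation}
For $k=1$ this is the familiar cross-product ratio. The next theorem determines the numbers of levels for which such a correction exists.

\begin{theorem}
\label{thm:order}
If
\begin{equation}
\label{eqn:order}
2\prod_{j=1}^dk_j\ \geq\ 2+\sum_{j=1}^d(k_j^2-1),
\end{equation}
then a balancing invariant exists, and for Lebesgue-almost every $(F_0,F_1)$, Assumption~\ref{assn:rank} holds and Theorem~\ref{thm:can} applies. If (\ref{eqn:order}) fails, then Assumption~\ref{assn:rank} fails for almost every $(F_0,F_1)$.
\end{theorem}

Thus one misclassified confounder alone generically leaves the effect unidentified. Any two or more with the same number of levels generically identify it.

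\begin{remark}
Theorem~\ref{thm:can} extends to continuous confounders whose dependence has finite rank, with no smoothness conditions. Suppose $F_0$ and $F_1$ are linear combinations of the products $\mu_{1,i_1}\times\cdots\times\mu_{d,i_d}$ of finite measures, with $i_j\leq k_j$. Take bounded $\phi_a$, and suppose the $k_j\times k_j$ matrices $\Gamma_j=(\int e_{j,a}\,d\mu_{j,b})$ and $\tilde\Gamma_j=(\int\gamma_je_{j,a}\,d\mu_{j,b})$ are nonsingular. By (\ref{eqn:moments}), $A_j=\tilde\Gamma_j\Gamma_j^{-1}$ gives $\rho_z(\theta^{\dag},A)=0$, which is all that the proof uses.
\end{remark}

\section{Heterogeneous effects and the latent distribution}
\label{sec:latent}

We return to continuous confounders. With one more variable, each treatment arm carries enough information by itself, and the treatment may interact with every confounder:
\begin{equation}
\label{eqn:hetero}
E(Y\mid\bC,Z=z)=\sum_{j=1}^dg_{j,z}(C_j),\qquad z=0,1.
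\end{equation}
Let $\bar g_{j,z}\equiv g_{j,z}-E\{g_{j,z}(C_j)\}$ denote the centered components.

\begin{theorem}
\label{thm:latent}
Let $d\geq4$. Consider the models satisfying Assumption~\ref{assn:error}, equation (\ref{eqn:hetero}), and Assumption~\ref{assn:mild} with $g_{j,z}$ in place of $g_j$. Fix the true $K_j$ and $g_{j,z}$. Whenever $(F_0,F_1)$ lies in a certain prevalent subset of $\mathcal C^s\times\mathcal C^s$, all equivalent models agree, for $z=0,1$, on
\begin{enumerate}
\item[(a)] $E\{Y(z)\}$, and hence on the ATE; and
\item[(b)] the joint distribution of $\{\bar g_{1,z}(C_1),\ldots,\bar g_{d,z}(C_d),\ \bC^*\bmod2\pi,\ Z,\ Y\}$.
\end{enumerate}
\end{theorem}

The reduction modulo $2\pi$ loses nothing if the measurements are known to lie in $[-\pi,\pi)$. If the components are also injective, then (b) recovers the latent distribution and all $d$ error mechanisms, up to a relabeling of each confounder. \citet{hu2008} obtain a conclusion of this type from an excluded instrument. Here every variable may affect the outcome.

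\section{Mediation analysis with error-prone exposure and covariates}
\label{sec:mediation}

Now let $C_1$ be a continuous exposure, $Z$ a binary mediator, and $C_2,\ldots,C_d$ baseline covariates. In the cohort example, the question is how much of the effect of protein intake passes through lead exposure. Since the measurements may be biased, we first state exposure levels as quantiles. Let $V_j$ be the distribution function of $C_j$ evaluated at $C_j$, and put $\bV=(V_1,\ldots,V_d)$ and $\bV_{-}=(V_2,\ldots,V_d)$. Let $\Delta({\bf v})$ and $\lambda({\bf v})$ be continuous versions of
\[
E(Y\mid Z=1,\bV={\bf v})-E(Y\mid Z=0,\bV={\bf v})\quad\text{and}\quad\Pr(Z=1\mid\bV={\bf v}).
\]
Under the mediation assumptions in Section~\ref{sec:causal}, the natural indirect effect (NIE) comparing quantiles $u'$ and $u''$ of the true exposure is \citep{pearl2001}
\[
\mathrm{NIE}(u',u'')=E\big[\Delta(u',\bV_{-})\{\lambda(u',\bV_{-})-\lambda(u'',\bV_{-})\}\big].
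\]
The natural direct effect is likewise a functional of the distribution of $(\bV,Z,Y)$.

\begin{corollary}
\label{cor:mediation}
In the setting of Theorem~\ref{thm:latent}, suppose that $F_0$ and $F_1$ are positive, and restrict attention to models in which each $g_{j,0}$ is strictly monotone in a known direction. Then the distribution of $(\bV,Z,Y)$ is identified, and so are the natural direct and indirect effects between quantiles of the true exposure. If it is also known that $C_1^*\in[-\pi,\pi)$ and $E(C_1^*\mid C_1)=C_1$, then these effects are identified on the original exposure scale.
\end{corollary}

No parametric model for the mediator is needed, and every covariate may be error-prone.

\section{Numerical example}
\label{sec:example}

We illustrate (\ref{eqn:det}) with an exact calculation. Take two confounders with values in $\{1,2\}$ and a binary outcome with odds $3^{C_1+C_2-2}$, so that the treatment has no effect. In a population of 1520, let the true tables of noncases and the misclassification matrices be
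\[
F_0=\begin{pmatrix}80&20\\20&20\end{pmatrix},\quad
F_1=\begin{pmatrix}20&20\\20&80\end{pmatrix},\quad
\Gamma_1=\begin{pmatrix}0.75&0.25\\0.25&0.75\end{pmatrix},\quad
\Gamma_2=\begin{pmatrix}0.8&0.4\\0.2&0.6\end{pmatrix}.
\]
The expected observed counts are
\[
P_0=\begin{pmatrix}60&25\\36&19\end{pmatrix},\quad
P_1=\begin{pmatrix}30&25\\42&43\end{pmatrix},\quad
Q_0=\begin{pmatrix}96&69\\112&103\end{pmatrix},\quad
Q_1=\begin{pmatrix}114&141\\262&343\end{pmatrix}.
\]
The crude odds ratio is 2.26. Within the four strata of the measured confounders, the odds ratios are 2.38, 2.04, 2.01 and 1.47, so ordinary adjustment suggests a substantial effect. However, $\det P_0=\det P_1=240$ and $\det Q_0=\det Q_1=2160$, and (\ref{eqn:det}) returns the true value of 1.

\section{Discussion}
\label{sec:discussion}

We have shown that, in an additive model, dependence among the confounders can substitute for external information on their measurement errors. This removes the need for linearity in the error-prone variables, for a linear error model and for the identity link.

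Our conditions do not contain those of \citet{miles2024}, who allow correlated errors and a continuous treatment. We need the errors to be independent across variables, which may be doubtful for items on a single questionnaire. Categorical confounders with correlated errors, or with an interaction in the outcome model, can be merged into one variable, and (\ref{eqn:order}) shows how much merging is affordable. Discrete error-free covariates can be handled by stratification.

Several questions remain for continuous confounders. We have not characterized the exceptional distributions, and we do not claim that the thresholds $d\geq3$ and $d\geq4$ are sharp. The rate in Theorem~\ref{thm:main} is pointwise. Its constant depends on the distribution and may be large, and we have no limit distribution. Theorem~\ref{thm:latent} concerns identification only.

In all settings, weak dependence among the confounders acts like a weak instrument. For example, before using (\ref{eqn:det}) one should check that the four determinants are well separated from zero. Finite-sample performance and sensitivity to departures from additivity remain to be studied.

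\newpage
\appendix
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{equation}{0}

\section{Causal assumptions}
\label{sec:causal}

In Sections~\ref{sec:ate} and~\ref{sec:latent} we assume consistency, $Y=Y(Z)$; no unobserved confounding, $Y(z)\ci Z\mid\bC$; and positivity, $0<\Pr(Z=1\mid\bC)<1$. In Section~\ref{sec:mediation} we assume consistency and positivity for both exposure and mediator. With $\bC_{-}=(C_2,\ldots,C_d)$, we also assume that $\{Y(c',z),Z(c'')\}\ci C_1\mid\bC_{-}$ and $Y(c',z)\ci Z(c'')\mid C_1,\bC_{-}$ for all $c'$, $c''$ and $z$, and that the conditional means of these potential variables are continuous. These assumptions serve only to give a causal meaning to the identified quantities.

\section{Examples of error mechanisms}
\label{sec:examples}

A smooth function on a closed interval of length less than $2\pi$ has a smooth periodic extension, with each norm $\|\cdot\|_r$ increased by at most a constant factor \citep{seeley1964}. Hence exact measurement satisfies Assumption~\ref{assn:mild}. So do the following two mechanisms, and so does the first followed by the second. Part (a) is immediate in each case.

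\emph{Contamination.} Let $C_j^*=C_j$ with probability $\alpha(C_j)>1/2$, and otherwise let $C_j^*$ have density $k(\cdot\mid C_j)$ on $[0,1]$, where $\alpha$ and $k$ are smooth. The equation $K_jb=f$ reads
\[
b(c)=\frac{f(c)}{\alpha(c)}-\frac{1-\alpha(c)}{\alpha(c)}\int_0^1k(x\mid c)b(x)\,dx.
\]
The right side is a contraction in $\|\cdot\|_0$, so a solution exists. Differentiating the equation gives $\|b\|_r\leq c_r\|f\|_r$, and we then extend $b$ periodically.

\emph{Nonlinear bias with additive noise.} Let $C_j^*=m(C_j)+\varepsilon$, where $m$ is smooth, $m'>0$, $m(1)-m(0)<2\pi$, and $\varepsilon$ is independent of $C_j$. Suppose the characteristic function of $\varepsilon$ has modulus at least $c(1+|l|)^{-\beta_0}$ at each integer $l$. Extend $f\circ m^{-1}$ periodically and divide its Fourier coefficients by the characteristic function. This gives (b) for any integer $\beta\geq\beta_0+2$.

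For Assumption~\ref{assn:poly}, let $C_j^*=\varepsilon_0+\varepsilon_1C_j$, where $\varepsilon_0$, $\varepsilon_1>0$ and $C_j$ are independent, and both errors have a finite moment generating function near zero. On polynomials, $K_j$ is the composition of two maps. One is the moment generating function of $\varepsilon_0$ evaluated at $d/dx$; this power series and its reciprocal have coefficients of at most geometric growth. The other is diagonal, with entries $E(\varepsilon_1^a)$ between $\{E(\varepsilon_1)\}^a$ and $c^aa!$. The required bounds follow. If $C_j^*$ is Poisson with mean proportional to $C_j$, the entries of $K_j$ and its inverse are Stirling numbers times geometric factors, and the bounds again hold.

\section{Proofs}
\label{sec:proofs}

In the continuous setting, let $M=\lceil N^{3/2}\rceil$ and $L=\lfloor N^{9/10}\rfloor$, so that $NM=o(L^3)$. Constants in $\lesssim$ and $O(\cdot)$ may depend on the model but not on $N$, and $O(N^{-\infty})$ means $O(N^{-r})$ for every $r$.

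Under Assumption~\ref{assn:mild}, the $\phi_a$ are trigonometric, and we put $p_1=1$ and $p_a(c)=\sqrt2\cos\{\pi(a-1)c\}$ for $a\geq2$. Under Assumption~\ref{assn:poly}, $\phi_a(x)=x^{a-1}$ and $p_a$ is the normalized Legendre polynomial of degree $a-1$ on $[0,1]$. In both cases the $p_a$ are orthonormal in $L^2[0,1]$ and $\|p_a\|_s\lesssim a^{2s+1}$. For the polynomials this follows from Markov's inequality for derivatives.

\begin{lemma}
\label{lem:approx}
For all large $N$ there are $N\times M$ matrices $A_j^{\dag}$ and $L\times N$ matrices $H_j$ such that
\begin{equation}
\label{eqn:dual}
\int_0^1\Big\{\sum_{m=1}^NH_j(a,m)e_{j,m}\Big\}p_b=I(a=b),\qquad a,b\leq L,
\end{equation}
and such that (\ref{eqn:bridge}) holds for $A^{\dag}$ up to a uniform error $\epsilon_N$. Under Assumption~\ref{assn:outcome}, also $|\rho_z(\theta^{\dag},A^{\dag})|\leq\epsilon_N$. Here:
\begin{enumerate}
\item[(a)] under Assumption~\ref{assn:mild}, $\epsilon_N=O(N^{-\infty})$, $\|A^{\dag}\|\lesssim N^{2+2\beta}$ and $\|H\|\lesssim N^{2+\beta}$;
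\item[(b)] under Assumption~\ref{assn:poly}, $\epsilon_N\leq N^{O(N)}\varrho^M$ for some $\varrho<1$, and $\|H\|\leq N^{O(N)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The Fourier coefficients of a smooth periodic $b$ have absolute sum $\lesssim\|b\|_2$. For $r\geq2$, those after the first $M$ have absolute sum $\lesssim\|b\|_rM^{1-r}$. Also, $K_j$ does not increase supremum norms.

By Assumption~\ref{assn:mild}, for $a\leq N$ we have $\gamma_je_{j,a}=K_jb$ with $\|b\|_r\lesssim N^{r+2\beta}$ for all $r$. Let row $a$ of $A_j^{\dag}$ be the first $M$ Fourier coefficients of $b$. Its absolute sum is $\lesssim N^{2+2\beta}$. The error in (\ref{eqn:bridge}) is $\lesssim N^{r+2\beta}M^{1-r}$ for every $r\geq2$, hence $O(N^{-\infty})$.

Similarly, for $a\leq L$ we have $p_a=K_jb$ with $\|b\|_r\lesssim L^{r+\beta}$. Let row $a$ of $H_j^0$ be the first $N$ Fourier coefficients of this $b$. Then $\sum_mH_j^0(a,m)e_{j,m}$ differs from $p_a$ by $\lesssim L^{r+\beta}N^{1-r}$, which is $O(N^{-\infty})$. The $L\times L$ matrix of the integrals in (\ref{eqn:dual}), computed with $H_j^0$, is thus the identity plus $O(N^{-\infty})$. Multiplying $H_j^0$ on the left by its inverse gives $H_j$.

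(b) For $a\leq N$, $e_{j,a}$ is a polynomial of degree less than $N$ with $\|e_{j,a}\|_0\leq N^{O(N)}$. Since $\gamma_j$ is analytic, it is within $O(\varrho^{M-N})$ of a polynomial of degree at most $M-N$. The product of this polynomial with $e_{j,a}$ has degree less than $M$, so it lies in the span of $e_{j,1},\ldots,e_{j,M}$. This defines $A_j^{\dag}$. Let row $a$ of $H_j$ be the coefficients of the polynomial $K_j^{-1}p_a$. They are at most $N^{O(N)}$, because the coefficients of $p_a$ grow at most geometrically in $a$.

In both cases, substitute the approximate bridge equations into (\ref{eqn:moments}) and (\ref{eqn:residual}) one coordinate at a time. The error is multiplied by $O(1)$ in case (a) and by $N^{O(N)}$ in case (b), and we absorb this factor into $\epsilon_N$.
\end{proof}

For $q\geq3$, let $\xi_{\bi}$, $\bi\in\{1,2,\ldots\}^q$, be independent and uniform on $[-\omega_{\bi},\omega_{\bi}]$, where $\omega_{\bi}=\prod_ji_j^{-(2s+3)}$. Define
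\[
U_q(c_1,\ldots,c_q)\equiv\sum_{\bi}\xi_{\bi}\prod_{j=1}^qp_{i_j}(c_j),\qquad
\xi^{(N)}\equiv(\xi_{\bi})_{\bi\in[L]^q}.
\]
The series converges absolutely in $\|\cdot\|_s$, uniformly in $\xi$. Hence $U_q$ is a continuous function of $\xi$ on a compact product of intervals, and its distribution has compact support.

\begin{lemma}
\label{lem:avoid}
For each $N$, let $\Lambda_N\subset\mathbb R^{[L]^q}$ be the image of a polynomial map of degree at most $d+1$ in $O(NM)$ real variables. The coefficients of the map may depend measurably on the $\xi_{\bi}$ with $\bi\notin[L]^q$. Then, almost surely, for all large $N$,
\[
\inf_{x\in\Lambda_N}|\xi^{(N)}-x|\geq\tfrac12N^{-q(2s+3)}.
\]
\end{lemma}

\begin{proof}
We use the following bound \citep{warren1968,pollack1993}: $J$ real polynomials of degree at most $k$ in $D\leq J$ variables realize at most $(8ekJ/D)^D$ sign patterns in $\{-,0,+\}^J$. Here $J=L^q$ and $D=o(J)$. Hence the points of $\Lambda_N$ have at most $\exp\{o(J)\}$ sign patterns, whatever the coefficients.

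Condition on the $\xi_{\bi}$ outside $[L]^q$. If the inequality fails, then some $x\in\Lambda_N$ has $|\xi_{\bi}-x_{\bi}|<\omega_{\bi}/2$ for all $\bi\in[L]^q$. Thus $\xi_{\bi}>-\omega_{\bi}/2$ where $x_{\bi}\geq0$, and $\xi_{\bi}<\omega_{\bi}/2$ where $x_{\bi}<0$. For a given sign pattern this has probability $(3/4)^J$. The failure probability is therefore at most $\exp\{o(J)\}(3/4)^J$. This is summable in $N$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the identity link, put $\delta(\theta)=\theta^{\dag}-\theta$ and $w=1$. For the other links, put $\delta(\theta)=\exp(\theta^{\dag}-\theta)-1$ and $w=\prod_j\gamma_j$. Let $A^{\bullet}$ denote $A^{\oplus}$ or $A^{\otimes}$ accordingly. Use (\ref{eqn:moments}) to define $P_z$ and $Q_z$ for every $(F_0,F_1)\in\mathcal C^s\times\mathcal C^s$. Subtracting the two residuals gives
\begin{equation}
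\label{eqn:difference}
\{\rho_1(\theta,A)-\rho_0(\theta,A)\}(\bi)=\delta(\theta)\int e_{\bi}wF_1+y(\bi)-\{A^{\bullet}(P_1-P_0)\}(\bi).
\end{equation}
Here $y(\bi)=\int e_{\bi}(\sum_j\gamma_j)(F_1-F_0)$ for the identity link, and $y(\bi)=\int e_{\bi}w(F_1-F_0)$ otherwise. Define
\begin{align*}
\kappa_N&\equiv\inf_{\theta\neq\theta^{\dag},\,A}\frac{|\rho_1(\theta,A)-\rho_0(\theta,A)|}{|\delta(\theta)|},\\
\mathcal G&\equiv\Big\{(F_0,F_1):\liminf_{N\to\infty}N^{d(2s+3)}\|H\|^d\kappa_N>0\Big\}.
\end{align*}
The matrices $H_j$ do not depend on $(F_0,F_1)$. Each $\kappa_N$ is an infimum of continuous, positively homogeneous functions of $(F_0,F_1)$. Hence $\mathcal G$ is Borel and invariant under positive scaling.

We show that $\mathcal G$ is prevalent. Fix any $(F_0,F_1)$ and add $U_d/w$ to both components. This leaves $y$ and $P_1-P_0$ unchanged. Apply $H^{\otimes}$ to (\ref{eqn:difference}). By (\ref{eqn:dual}),
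\[
\frac{H^{\otimes}(\rho_1-\rho_0)}{\delta}=\xi^{(N)}+x_0+\frac1\delta H^{\otimes}\{y-A^{\bullet}(P_1-P_0)\},
\]
where $x_0$ depends only on the original $F_1$ and on the $\xi_{\bi}$ outside $[L]^d$. The terms after $\xi^{(N)}$ form a polynomial map of degree at most $d+1$ in the $dNM+1$ variables $(1/\delta,A)$. Since $|H^{\otimes}R|\leq\|H\|^d|R|$ for any array $R$, Lemma~\ref{lem:avoid} gives $\|H\|^d\kappa_N\geq N^{-d(2s+3)}/2$ for all large $N$, almost surely. Thus $\mathcal G$ is prevalent. From now on, let $(F_0,F_1)\in\mathcal G$.

(a) Suppose an equivalent model has effect $\theta'\neq\theta^{\dag}$. It has the same $P_z$ and $Q_z$. Lemma~\ref{lem:approx}, applied to that model, gives $A'$ with $|\rho_z(\theta',A')|\leq\epsilon_N'$. Hence $\kappa_N\leq2\epsilon_N'/|\delta(\theta')|$. Under either assumption, $N^{d(2s+3)}\|H\|^d\epsilon_N'\to0$; under Assumption~\ref{assn:poly} this uses $N\log N=o(M)$. This contradicts $(F_0,F_1)\in\mathcal G$.

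(b) The estimator uses at most $4M^d$ sample means, each with variance $O(1/n)$. Their largest error is therefore $\Delta_n=O_p(M^{d/2}n^{-1/2})$. Uniformly in $\theta\in\Theta$ and $A$,
\[
|\hat\rho_z(\theta,A)-\rho_z(\theta,A)|\lesssim\Delta_n(1+\|A\|)^d.
\]
With probability tending to one, this difference is at most the penalty in (\ref{eqn:estimator}) for all $(\theta,A)$. On that event, $\max_z|\rho_z(\hat\theta,\hat A)|$ is at most the criterion at $(\hat\theta,\hat A)$, which is at most the criterion at $(\theta^{\dag},A^{\dag})$. Hence
\[
\max_z|\rho_z(\hat\theta,\hat A)|\leq\epsilon_N+2n^{-1/2}M^d(1+\|A^{\dag}\|)^d\lesssim n^{-1/2}N^{d(2\beta+7/2)}.
\]
By the definition of $\mathcal G$ and Lemma~\ref{lem:approx}, $\kappa_N\gtrsim N^{-d(2s+\beta+5)}$. Also $|\theta-\theta^{\dag}|\lesssim|\delta(\theta)|$ on $\Theta$. Therefore
\[
|\hat\theta-\theta^{\dag}|\lesssim\kappa_N^{-1}\max_z|\rho_z(\hat\theta,\hat A)|\lesssim n^{-1/2}N^{d(2s+3\beta+9)}.\qedhere
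\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
(a) Let an equivalent model have effect $\theta'$ and bridge matrices $A'$. For the identity link, $(A^{\dag}-A')^{\oplus}P_z=(\theta'-\theta^{\dag})zP_z$. Assumption~\ref{assn:rank} then forces $\theta'=\theta^{\dag}$.

For the other links, let $\mathbb G=\prod_j\mathrm{GL}(k_j,\mathbb C)$ and consider the algebraic group
\[
\mathbb H=\{(A,t)\in\mathbb G\times\mathbb C^{\times}:A^{\otimes}P_0=P_0,\ A^{\otimes}P_1=tP_1\}.
\]
Its image $\mathbb T$ under $(A,t)\mapsto t$ is an algebraic subgroup of $\mathbb C^{\times}$, so it is finite or all of $\mathbb C^{\times}$. In the second case the map of Lie algebras is onto. There is then a complex $S$ with $S^{\oplus}P_z=zP_z$, and its real part violates Assumption~\ref{assn:rank}. Hence $\mathbb T$ is finite. The matrices $(A_j')^{-1}A_j^{\dag}$ show that $\exp(\theta'-\theta^{\dag})\in\mathbb T$. The only positive root of unity is 1, so $\theta'=\theta^{\dag}$.

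(b) Suppose $S^{\oplus}P_z=zP_z$. Put $A_j(t)=A_j^{\dag}-tS_j$ for the identity link and $A_j(t)=A_j^{\dag}\exp(-tS_j)$ otherwise. The tensor product of the $\exp(-tS_j)$ is $\exp(-tS^{\oplus})$, so in both cases $\rho_z\{\theta^{\dag}+t,A(t)\}=0$.

The eigenvalues of $A_j^{\dag}$ are real and distinct. For small $t$ we can therefore write
\[
A_j(t)=\Gamma_j(t)\,\mathrm{diag}\{\gamma_j(t)\}\,\Gamma_j(t)^{-1},
\]
where the factors are real, are continuous in $t$, and equal the true ones at $t=0$, and where the columns of $\Gamma_j(t)$ sum to one. The entries of $\Gamma_j(t)$ are positive, and for the log and logit links so are those of $\gamma_j(t)$.

Apply $\bigotimes_j\Gamma_j(t)^{-1}\Gamma_j$ to the array of measures $\Pr(\bC=\bc,Z=z,Y\in\cdot)$, indexed by $\bc$. This map preserves total mass and tends to the identity as $t\to0$. By the bounded density ratios, the result is a distribution of $(\bC,Z,Y)$ for small $t$. Combined with the misclassification matrices $\Gamma_j(t)$, it reproduces the observed distribution. Multiplying $\rho_z\{\theta^{\dag}+t,A(t)\}=0$ by $\bigotimes_j\Gamma_j(t)^{-1}$ shows that it satisfies Assumption~\ref{assn:outcome} with effect $\theta^{\dag}+t$.
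\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
For the log and logit links, $Q_z=\exp(\theta^{\dag}z)A^{\dag\otimes}P_z$ with nonsingular $A_j^{\dag}$. By (\ref{eqn:invariant}), $\Psi$ is defined at $Q$ and $\Psi(Q)=\exp(m\theta^{\dag})\Psi(P)$. For the identity link, (\ref{eqn:invariant}) gives
\[
\Psi\{\exp(tA^{\dag\oplus})P_0,\ \exp(t\theta^{\dag})\exp(tA^{\dag\oplus})P_1\}=\exp(mt\theta^{\dag})\Psi(P).
\]
At $t=0$ the argument on the left has derivative $Q$, so $\langle\nabla\Psi(P),Q\rangle=m\theta^{\dag}\Psi(P)$. Both expressions in (\ref{eqn:formula}) are smooth near $(P,Q)$. The central limit theorem and the delta method complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The map $F_z\mapsto P_z$ is a linear isomorphism, so we may work with $P$. The system $S^{\oplus}P_z=zP_z$ is linear in $S$, with coefficients linear in $P$. Outside a proper algebraic set, its coefficient matrix and its augmented matrix both have maximal rank. Hence Assumption~\ref{assn:rank} either holds generically or fails generically, and the answer is the same over $\mathbb R$ and $\mathbb C$. Call $(k_1,\ldots,k_d)$ \emph{good} in the first case. We allow $k_j=1$, and put
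\[
\chi\equiv2\prod_jk_j-2-\sum_j(k_j^2-1).
\]
We first show that a format is good if and only if $\chi\geq0$.

\emph{Step 1: reduction.} Let $k_1$ be the largest entry and $q=\prod_{j\geq2}k_j$. Then
\[
\chi=k_1(2q-k_1)-1-\sum_{j\geq2}(k_j^2-1).
\]
View $P$ as a $2q\times k_1$ matrix with rows indexed by $(z,i_2,\ldots,i_d)$, and let $\mathcal L$ be its column space. Let $\Pi$ denote multiplication by $z$. Since $S_1$ acts by right multiplication and is arbitrary, Assumption~\ref{assn:rank} fails if and only if $\mathcal L$ is invariant under $\Pi-(S_2,\ldots,S_d)^{\oplus}$ for some $S_2,\ldots,S_d$.

If $k_1\geq2q$, then $\mathcal L$ is generically the whole space. The format is not good, and $\chi<0$.

Suppose $q<k_1<2q$. The above family of operators is closed under transposition. Thus $\mathcal L$ is invariant under one of them if and only if $\mathcal L^{\perp}$ is. Orthogonal complementation takes generic subspaces of dimension $k_1$ to generic subspaces of dimension $2q-k_1$. Replacing $k_1$ by $2q-k_1$ therefore preserves goodness. It also preserves $\chi$ and decreases $\sum_jk_j$.

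By induction, it remains to show that every format with $k_1\leq q$ is good and has $\chi\geq0$. Entries equal to 1 contribute only scalars to $S^{\oplus}$ and may be ignored. If at most two entries exceed 1, the format is $(k,k)$ for some $k\geq1$, and $\chi=0$. For nonsingular $P_z$, the equation $S_1P_z+P_zS_2^T=zP_z$ gives $\mathrm{tr}\,S_1+\mathrm{tr}\,S_2=zk$. This cannot hold for both values of $z$, so the format is good.

\emph{Step 2: an inequality.} Now suppose $d\geq3$ and $q\geq k_1\geq\cdots\geq k_d\geq2$, and put $\nu=k_1q$. We claim that
\begin{equation}
\label{eqn:count}
\sum_jk_j^2\leq\tfrac32\nu.
\end{equation}
We have $q\geq2k_2\geq4$ and $\sum_{j\geq3}k_j^2\leq k_2\sum_{j\geq3}k_j\leq q$. It therefore suffices to show that $k_1^2+k_2^2+q\leq\frac32k_1q$. By convexity in $k_1$, we need only check the endpoints of $[k_2,q]$. At $k_1=k_2$, use $2k_2^2\leq k_2q$ and $q\leq k_2q/2$. At $k_1=q$, use $k_2^2\leq q^2/4$ and $q\leq q^2/4$. This proves (\ref{eqn:count}), which implies $\chi>0$.

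\emph{Step 3: goodness.} Suppose this format is not good, and work over $\mathbb C$. Let $\mathcal V=\bigotimes_j\mathbb C^{k_j}$, so that $P\in\mathcal V\otimes\mathbb C^2$ and $\Pi=\mathrm{diag}(0,1)$ acts on $\mathbb C^2$. For generic $P$, $\Pi P$ has the form $S^{\oplus}P$. The action of $\mathrm{GL}(2,\mathbb C)$ commutes with every $S^{\oplus}$, so the same is true with $\Pi$ replaced by any fixed conjugate. Finitely many conjugates of $\Pi$ span the $2\times2$ matrices. Hence, for generic $P$, the Lie algebra
\[
\{(S,X):X\in\mathfrak{sl}_2,\ S^{\oplus}P+XP=0\}
\]
maps onto $\mathfrak{sl}_2$. By Levi's theorem, a surjection onto a semisimple Lie algebra has a section. So there are representations $\sigma_j$ of $\mathfrak{sl}_2$ on $\mathbb C^{k_j}$ for which $P$ is an invariant vector of $\mathcal V\otimes\mathbb C^2$.

Up to conjugation by $\mathbb G$, there are finitely many choices of $(\sigma_1,\ldots,\sigma_d)$. For each choice, the dimension of the space of invariant vectors is the multiplicity in $\mathcal V$ of the two-dimensional irreducible representation. This is at most $\nu/2$. Scalar matrices preserve that space, so the union of its $\mathbb G$-translates has dimension at most $\sum_j(k_j^2-1)+\nu/2$. By (\ref{eqn:count}), this is less than $2\nu=\dim(\mathcal V\otimes\mathbb C^2)$. Finitely many such sets cannot contain a generic $P$, a contradiction.

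\emph{Step 4: a balancing invariant.} Let the format be good. By the theorem of \citet{rosenlicht1956}, there is a nonempty Zariski-open set of pairs $P$ on which the $\mathbb G$-orbits are separated by $\mathbb G$-invariant rational functions. Take a real $P$ in this set that satisfies Assumption~\ref{assn:rank}. The group $\mathbb T$ in the proof of Theorem~\ref{thm:rank} is finite. So for all but finitely many $t$, the pair $(P_0,tP_1)$ lies in the open set and outside the orbit of $P$. Hence some invariant $f/f'$, with $f$ and $f'$ coprime polynomials, changes when $P_1$ is rescaled.

By coprimality, $f$ and $f'$ are multiplied by a common character of $\mathbb G$ under the action. This character is a product of integer powers of the $\det A_j$. Split $f$ and $f'$ into parts that are homogeneous in $P_1$, and split these into real and imaginary parts. For real $A_j$, each part is multiplied by the same character. Two nonzero parts must have different degrees in $P_1$, since otherwise $f/f'$ would be unchanged by rescaling. Their ratio satisfies (\ref{eqn:invariant}), and it is defined and nonzero almost everywhere.
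\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:latent}]
Fix $z$, and write $F=F_z$ and $g_j=g_{j,z}$. Steps 1--3 are stated for coordinate 1 and apply equally to each coordinate. In these steps, $\bi=(i_2,\ldots,i_d)$, and $e_{\bi}$, $\phi_{\bi}$, $A^{\oplus}$ and $H^{\otimes}$ involve only coordinates $2,\ldots,d$. For a function $t$ on $[0,1]$, put
\[
R_t(\bi)\equiv\int t(c_1)e_{\bi}(c_2,\ldots,c_d)F(\bc)\,d\bc.
\]

\emph{Step 1: the prevalent set.} Let $\phi$ be a trigonometric polynomial with rational coefficients, and put $f=K_1\phi$. Let $v$ range over a countable set of smooth functions that is dense in the orthogonal complement of $f$ in $L^2[0,1]$. Define
\[
\kappa_N\equiv\inf_{t,A}|R_t-A^{\oplus}R_f|,
\]
where the array is indexed by $[N]^{d-1}$. The infimum is over all $A=(A_2,\ldots,A_d)$ and all $t\in\mathrm{span}\{g_1f,e_{1,1},\ldots,e_{1,M}\}$ with $\int tv=1$. It is infinite if there is no such $t$.

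Add $v(c_1)U_{d-1}(c_2,\ldots,c_d)$ to $F$. Since $\int fv=0$, the array $R_f$ does not change. Since $\int tv=1$, (\ref{eqn:dual}) shows that $H^{\otimes}(R_t-A^{\oplus}R_f)$ becomes $\xi^{(N)}$ plus an affine function of $(t,A)$ whose coefficients do not involve $\xi^{(N)}$. Apply Lemma~\ref{lem:avoid} with $q=d-1\geq3$. As in the proof of Theorem~\ref{thm:main}, the set of $F$ with
\[
\liminf_{N\to\infty}N^{d(2s+\beta+5)}\kappa_N>0
\]
is prevalent. Intersect these sets over the countably many $(\phi,v)$, all coordinates and both arms. Suppose that $(F_0,F_1)$ lies in the intersection.

\emph{Step 2: comparing bridge functions.} Let an equivalent model have error operators $K_j'$ and components $g_j'$. Let $b$ be any smooth periodic function with $K_1'b=g_1'K_1'\phi$. The arrays
\begin{align*}
R_f(\bi)&=E\{I(Z=z)\phi(C_1^*)\phi_{\bi}(\bC^*)\},\\
D(\bi)&\equiv E[I(Z=z)\{Y\phi(C_1^*)-b(C_1^*)\}\phi_{\bi}(\bC^*)]
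\end{align*}
are the same in the two models. Evaluate $D$ in each model, using the approximate bridge equations of Lemma~\ref{lem:approx} in coordinates $2,\ldots,d$. With $t=g_1f-K_1b$, this gives
\[
D=A'^{\oplus}R_f+O(N^{-\infty}),\qquad D=R_t+A^{\dag\oplus}R_f+O(N^{-\infty}).
\]
Define $t_N$ like $t$, with $b$ replaced by its first $M$ Fourier terms. Then $\|t_N-t\|_0=O(N^{-\infty})$, and so $|R_{t_N}-(A'-A^{\dag})^{\oplus}R_f|=O(N^{-\infty})$. If $\int tv\neq0$, division by $\int t_Nv$ would give $\kappa_N=O(N^{-\infty})$, contrary to Step 1. Hence $\int tv=0$ for every $v$ in the dense set. That is,
\begin{equation}
\label{eqn:parallel}
g_1K_1\phi-K_1b\ \text{ is a scalar multiple of }\ K_1\phi.
\end{equation}

\emph{Step 3: a common operator.} By Assumption~\ref{assn:mild} for the second model, there are smooth periodic $b_a$ with $K_1'b_a=g_1'K_1'\phi_a$, such that each $\|b_a\|_r$ grows at most polynomially in $a$. Hence $B_1(\sum_ax_a\phi_a)\equiv\sum_ax_ab_a$ defines a continuous linear operator on the smooth periodic functions, and $K_1'B_1\phi=g_1'K_1'\phi$.

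Apply (\ref{eqn:parallel}) with $b=B_1\phi$. If $K_1\phi$ and $K_1\tilde\phi$ are linearly independent, then comparing $\phi$, $\tilde\phi$ and $\phi+\tilde\phi$ shows that the two multiples agree. By Assumption~\ref{assn:mild}(b), the functions $K_1\phi$ span an infinite-dimensional space, so any two nonzero ones can be compared through a third. The multiple is therefore a constant $\ell_1$. By continuity, $K_1B_1\phi=(g_1-\ell_1)K_1\phi$ for every smooth periodic $\phi$. Iterating, and doing the same in each coordinate, we obtain
\[
K_jB_j^r\phi=(g_j-\ell_j)^rK_j\phi,\qquad K_j'B_j^r\phi=(g_j')^rK_j'\phi,\qquad r=0,1,2,\ldots.
\]

\emph{Step 4: conclusion.} Let $\psi$ be bounded and measurable, and consider the observable quantity
\[
E\Big\{\psi(Z,Y)\prod_{j=1}^d(B_j^{r_j}\phi_{i_j})(C_j^*)\Big\}.
\]
By Assumption~\ref{assn:error} and Step 3, in the true model it equals
\[
E\Big[\psi(Z,Y)\prod_{j=1}^d\{g_j(C_j)-\ell_j\}^{r_j}\phi_{i_j}(C_j^*)\Big].
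\]
In the second model it equals the same expression with $g_j'$ in place of $g_j-\ell_j$. The components are bounded, so by the Stone--Weierstrass theorem these moments determine a distribution. Thus $[\{g_j(C_j)-\ell_j\}_j,\ \bC^*\bmod2\pi,\ Z,\ Y]$ in the true model has the distribution of $[\{g_j'(C_j)\}_j,\ \bC^*\bmod2\pi,\ Z,\ Y]$ in the second model. Centering gives (b).

In each model, the conditional mean of the sum of the components given $Z=z$ is $E(Y\mid Z=z)$. Hence $\sum_j\ell_j=0$. The two models therefore agree on $\sum_jE\{g_j(C_j)\}=E\{Y(z)\}$, which is (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mediation}]
Change signs so that each $\bar g_{j,0}$ is increasing. Then $V_j$ is the distribution function of $\bar g_{j,0}(C_j)$ evaluated at $\bar g_{j,0}(C_j)$. By Theorem~\ref{thm:latent}(b), the distribution of $(\bV,\bC^*\bmod2\pi,Z,Y)$ is identified. Under the additional conditions, $E(C_1^*\mid V_1=u)$ is identified and equals the $u$th quantile of $C_1$.
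\end{proof}

\end{document}
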